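\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\apx}{\mathsf{apx}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Diameter Approximation Beyond Surfaces from a Single Distance Table}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Graph algorithms analysis}
\keywords{diameter, eccentricity, apex-minor-free graphs, approximation}
\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
If an edge-weighted graph excludes an apex graph of size $h$ as a minor, then all its eccentricities can be estimated within $\eps$ times the diameter in time $\Oh_h((1/\eps)^{3h+2}\cdot n\log^2 n)$ [Włodarczyk, ESA 2025].
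The known algorithm builds a distance oracle, extracts core-sets from its inexact answers, and then treats three possible positions of the farthest vertex.

We give a shorter proof.
We run Dijkstra's algorithm in a hierarchy of minors of the input graph and read everything off the resulting table.
Its entries are exact distances in minor-free graphs, so plain rounding leaves few distinct rows, by an elementary argument about balls.
With little extra work, the same table yields two stronger results:
\begin{itemize}
\item running time $\Oh_h((1/\eps)^{3h-1}\cdot n\log n)$ for the same problem,
\item all eccentricities in time $\Oh_{h+c}((1/\eps)^{3h+4c-1}\cdot n\log^2 n)$ when $c$ given vertices must be deleted before the minor is excluded.
\end{itemize}
No randomness is used.
\end{abstract}

\section{Introduction}

The \emph{eccentricity} $\ecc_G(v)$ of a vertex $v$ in an edge-weighted graph $G$ is the distance from $v$ to a vertex farthest from it.
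The largest eccentricity is the diameter $\diam(G)$ and the smallest one is the radius.
Under the Strong Exponential Time Hypothesis, no truly subquadratic algorithm approximates the diameter of a sparse graph within a factor below $3/2$~\cite{RV13}.
Planar graphs escape this bound.
Weimann and Yuster~\cite{WY15} obtained a near-linear $(1+\eps)$-approximation for them, and the dependence on $1/\eps$ was later made polynomial~\cite{CS17,LP19}.
These algorithms cut a plane drawing along shortest paths.

\subparagraph{Local treewidth.}
Włodarczyk~\cite{Wlo25} showed that the drawing is dispensable.
It suffices to exclude as a minor some \emph{apex graph}, that is, a graph with a vertex whose deletion leaves it planar.
He partitions $G$ into clusters of radius about $\eps\cdot\diam(G)$, so that contracting them gives a graph of treewidth $\Oh(1/\eps)$.
On a balanced tree decomposition of that graph he builds an approximate distance oracle.
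The vertices below each node are then compressed into a \emph{core-set}, a small subset that represents their distances to the neighbouring bag.

The compression is the laborious part.
Small core-sets exist for true distances, by a theorem of Le and Wulff-Nilsen~\cite{LW24}, but the algorithm sees only the oracle's answers, to which that theorem does not apply.
So the core-sets are built greedily and their size is bounded by comparison with core-sets for the true distances.
They are finally searched in three different ways, depending on where the farthest vertex lies in the decomposition.

\subparagraph{Distance patterns.}
We arrange to compress \emph{exact} distances, measured in a minor of $G$.
Then all we need is the following known consequence of excluding a clique (see \Cref{sec:related}), which we prove in \Cref{sec:prelim}.

\begin{restatable}{lemma}{lemBalls}\label{lem:balls}
Let $h\ge 2$ and let $B_1,\dots,B_m$ be closed balls in an edge-weighted $K_h$-minor-free graph.
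As $v$ ranges over the vertices, the set $\{i \colon v\in B_i\}$ takes at most $(m+1)^{h-1}$ values.
\end{restatable}

\subsection{Our contribution}

We give a simpler proof of the main result of~\cite{Wlo25}, which is Theorem~2 there.
The exponent of $1/\eps$ drops from $3h+2$ to $3h-1$ along the way.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $H$ be an apex graph on $h$ vertices.
Given an edge-weighted $H$-minor-free graph $G$ and $\eps\in(0,1]$, one can compute deterministically in time $\Oh_h((1/\eps)^{3h-1}\cdot n\log^2 n)$, for every $v\in V(G)$, a number within $\eps\cdot\diam(G)$ of $\ecc_G(v)$ and a vertex $v'$ with $d_G(v,v')\ge \ecc_G(v)-\eps\cdot\diam(G)$.
\end{restatable}

From~\cite{Wlo25} we keep the clustering, the use of a balanced decomposition, and the estimate of a distance by a minimum over common ancestors.
We prove what we need of these anew, and make two changes.

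First, for each part of the decomposition we form a minor of $G$ by contracting the neighbouring clusters and lengthening the edges that reach them.
Distances from a few vertices in these minors make up one table.
Adding two of its entries estimates a distance in $G$, and rounding its rows identifies interchangeable vertices.
This removes the oracle queries from the compression, together with the greedy core-sets, their analysis under perturbation, and the theorem of Le and Wulff-Nilsen.

Second, we place all clusters at the leaves of the decomposition.
Any two clusters are then separated by a pair of sibling nodes.
The three searches become one rule: compare $v$ with the representatives stored at the siblings of its ancestors.

Apart from textbook facts, the proof imports only \Cref{thm:local,thm:tw}, both of which are also used in~\cite{Wlo25}.
It needs neither a linear-time shortest path algorithm nor a black box for balancing tree decompositions.

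Włodarczyk asked whether the dependence on $n$ can be lowered to $n\log n$, noting that the oracle queries behind the core-sets stand in the way.
Without them, it can.

\begin{restatable}{theorem}{thmFast}\label{thm:fast}
The task of \Cref{thm:main} can be solved deterministically in time $\Oh_h((1/\eps)^{3h-1}\cdot n\log n)$.
\end{restatable}

His Theorem~4 allows $c$ additional vertices with arbitrary neighbourhoods.
It estimates the diameter only, with exponent $\Oh((h+1)(c+1))$.
We get all eccentricities and an exponent linear in $h+c$.

\begin{restatable}{theorem}{thmApex}\label{thm:apex}
Let $H$ be an apex graph on $h$ vertices.
Given an edge-weighted graph $G$, a set $A$ of $c\ge1$ vertices such that $G-A$ is $H$-minor-free, and $\eps\in(0,1]$, one can compute the output of \Cref{thm:main} deterministically in time $\Oh_{h+c}((1/\eps)^{3h+4c-1}\cdot n\log^2 n)$.
\end{restatable}

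The multiplicative distance oracle of~\cite[Theorem~3]{Wlo25} is not needed for these results and we do not revisit it.

\subsection{Related Work}\label{sec:related}

Chepoi, Estellon, and Vaxès~\cite{CEV07} bounded the VC dimension of balls in minor-free graphs; see also~\cite{BT15}.
Such bounds have been used to count distance patterns in~\cite{LP19,LW24,JR23}, and the form closest to \Cref{lem:balls} is the multiball theorem of Karczmarz and Zheng~\cite{KZ25}.
Our proof is a version of the minor-building argument common to these papers, phrased with Voronoi cells.
Shrinking the boundary of a piece to a few portals appears in~\cite{WY15}, and minimizing over the portals of ancestors goes back to Thorup~\cite{Tho04}.

Kluk et al.~\cite{KLN26} found planar core-sets for farthest neighbours that have size polynomial in $1/\eps$ and serve all query vertices at once.
They also showed that $K_5$-minor-free graphs may require exponential size, which explains why our candidates depend on the query vertex.
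An et al.~\cite{AKMR26} approximate eccentricities in planar digraphs in time $n\log^{\Oh(1/\eps)}n$.

\subsection{Organization of the Paper}

\Cref{sec:prelim} states the imported results and proves \Cref{lem:balls}.
\Cref{sec:cluster} builds the decomposition and \Cref{sec:table} completes the proof of \Cref{thm:main}.
The extensions come afterwards: \Cref{thm:apex} in \Cref{sec:apices} and \Cref{thm:fast} in \Cref{app:fast}.

\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and edge weights are positive reals.
Arithmetic operations, including rounding, take unit time.
We write $n=|V(G)|$ and $d=d_G$.
A simple $K_h$-minor-free graph has $\Oh_h(n)$ edges~\cite{Mad67}.

A \emph{tree decomposition} of a graph is a tree whose nodes carry sets of vertices, called bags.
The two ends of each edge must share a bag, and the bags containing any one vertex must form a non-empty subtree.
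The width is the largest bag size minus one, and the treewidth $\tw$ is the least possible width.

\begin{theorem}[\cite{DH04}]\label{thm:local}
For each apex graph $H$, every connected unweighted $H$-minor-free graph of diameter $\rho$ has treewidth $\Oh_H(\rho)$.
\end{theorem}

\begin{theorem}[\cite{FLSPW18}]\label{thm:tw}
Given $k\ge1$ and an $n$-vertex graph of treewidth at most $k$, one can find a tree decomposition of width $\Oh(k^2)$ deterministically in time $\Oh(k^7\cdot n\log n)$.
\end{theorem}

\subparagraph*{VC dimension.}
A family of sets \emph{shatters} a set $Y$ if every subset of $Y$ is the intersection of $Y$ with a member of the family.
By the Sauer--Shelah lemma~\cite{Sau72}, a family of subsets of $\{1,\dots,m\}$ that shatters no set of size $h$ has at most $\sum_{i<h}\binom mi\le(m+1)^{h-1}$ members.

\lemBalls*
\begin{proof}
It suffices to show that these sets shatter no $h$ indices.
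Suppose they shatter $\{1,\dots,h\}$, and discard the other balls.
The remaining balls intersect pairwise, so we may assume that the graph is connected.
Let $B_i$ have center $s_i$ and radius $r_i$, and put $f_i(x)=d(s_i,x)-r_i$.
Thus $x\in B_i$ exactly when $f_i(x)\le0$.
Say that $i$ \emph{beats} $j$ at $x$ if $(f_i(x),i)$ is lexicographically smaller than $(f_j(x),j)$.
Colour each vertex with the index that beats all others there.

If $x$ is on a shortest path from $v$ to $s_i$, then $f_i(x)=f_i(v)-d(v,x)$, whereas $f_j(x)\ge f_j(v)-d(v,x)$ for every $j$.
Hence
\begin{equation}\label{eq:beats}
\text{if $i$ beats $j$ at $v$, then $i$ beats $j$ along every shortest path from $v$ to $s_i$.}
\end{equation}
Some vertex lies in $B_i$ and in no other ball, so colour $i$ occurs.
By~\eqref{eq:beats}, its colour class is connected and contains $s_i$.
For $i\ne j$, take a vertex $v$ lying in $B_i$, in $B_j$, and in no other ball.
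At $v$, both $i$ and $j$ beat every third index.
By~\eqref{eq:beats}, shortest paths from $v$ to $s_i$ and to $s_j$ use only the colours $i$ and $j$.
Together they lead from colour $i$ to colour $j$, so these two classes are adjacent.
Contracting the classes gives $K_h$, a contradiction.
\end{proof}

\section{A Hierarchy of Clusters}\label{sec:cluster}

A \emph{$\delta$-clustering} of $G$ is a partition $\ccal$ of $V(G)$ into \emph{clusters}, where each cluster $C$ has a \emph{center} from which all of $C$ is within distance $\delta$ in $G[C]$.
Contracting every cluster gives the unweighted graph $G_\ccal$.
The following construction is taken from~\cite{Wlo25}.

\begin{lemma}\label{lem:cluster}
Let $H$ be an apex graph and let $G$ be a connected edge-weighted $H$-minor-free graph.
Given $r\in V(G)$ and $\delta>0$, one can find in time $\Oh_H(n\log n)$ a $\delta$-clustering $\ccal$ with $\tw(G_\ccal)=\Oh_H(\ecc_G(r)/\delta)$.
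\end{lemma}
\begin{proof}
Take a shortest-path tree rooted at $r$ and give each vertex $v$ the level $\lfloor d(r,v)/\delta\rfloor$.
Delete the tree edges that join different levels.
The resulting subtrees, centered at their topmost vertices, form a $\delta$-clustering.
Each cluster other than that of $r$ is adjacent to a cluster of lower level, so $G_\ccal$ has diameter at most $2\,\ecc_G(r)/\delta$.
It is a minor of $G$, so \Cref{thm:local} applies.
\end{proof}

\begin{definition}\label{def:hierarchy}
A \emph{hierarchy of width $w$} for a clustering of $G$ is a rooted tree with $\Oh(n)$ nodes and depth $\Oh(\log n)$.
Each node $t$ has a set $V_t\sub V(G)$ and at most $w$ designated clusters, its \emph{hubs}, subject to the following conditions.
\begin{enumerate}
\item The root has $V_t=V(G)$. At a leaf, $V_t$ is a cluster or is empty. Every non-leaf $t$ has two children, whose sets partition $V_t$.
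\item An edge of $G$ that leaves $V_t$, or joins the sets of the two children of $t$, has an end in a hub of $t$.\label{item:hub}
\end{enumerate}
\end{definition}

Each $V_t$ is a union of clusters, and a hub of $t$ may lie inside or outside it.
We obtain a hierarchy by the usual way of balancing a tree (compare~\cite{BH98}).

\begin{lemma}\label{lem:hierarchy}
Given a clustering $\ccal$ and $k\ge1$ with $\tw(G_\ccal)\le k$, one can find a hierarchy of width $\Oh(k^2)$ in time $\Oh(k^7\cdot n\log n)$.
\end{lemma}
\begin{proof}
Let $T$ be a tree decomposition of $G_\ccal$ from \Cref{thm:tw}.
After merging nested neighbouring bags and then duplicating bags, $T$ has $\Oh(n)$ nodes and maximum degree at most three, and each cluster has its own \emph{home} node whose bag contains it.

Split $T$ recursively into subtrees, one edge at a time, down to single nodes.
If at most three edges of $T$ leave the current subtree, split it so that each side gets at most $3/4$ of its nodes.
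If four edges leave it, split it so that each side gets two of them.
Both splits exist because degrees are at most three.
No subtree has more than four leaving edges, and the second kind of split is never used twice in a row.
So the recursion has depth $\Oh(\log n)$, and each level takes linear time.

The subtrees are the nodes of the hierarchy.
Let $V_t$ be the union of the clusters with home in $t$.
Consider the edges of $T$ that leave $t$ and the edge at which $t$ is split.
Choose one end of each, and let the hubs of $t$ be the clusters in these at most five bags.
If clusters $C,C'$ are adjacent, then the bags containing $C$ or $C'$ form a subtree, so every bag on the path between their homes contains one of them.
In both situations of condition~\ref{item:hub}, this path uses one of the edges considered.
\end{proof}

\section{Processing the Hierarchy}\label{sec:table}

Fix $\delta>0$.
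A \emph{list} for a vertex $v$ is a set of vertices, each member $u$ carrying a value in $[d(v,u),\,d(v,u)+2\delta]$.
The list \emph{covers} a set $Q$ if for every $u\in Q$ with $d(v,u)>2\delta$ it has a member $u'$ with $d(v,u')\ge d(v,u)-3\delta$.
For \Cref{thm:main} we only need $Q=V(G)$.

\begin{theorem}\label{thm:lists}
Let $h\ge3$.
Suppose we are given an edge-weighted $K_h$-minor-free graph $G$, a $\delta$-clustering $\ccal$, a set $Q\sub V(G)$, and an integer $k\ge1$ with $\tw(G_\ccal)\le k$ and $\diam(G)\le k\delta$.
In time $\Oh_h(k^{3h-1}\cdot n\log^2 n)$ we can compute, for every vertex, a list of vertices from $Q$ that covers $Q$.
\end{theorem}
\begin{proof}
Take a hierarchy of width $w=\Oh(k^2)$ from \Cref{lem:hierarchy}.

\subparagraph*{The table.}
For each node $t$, let $G_t$ consist of the vertices of $V_t$ and all edges with an end in $V_t$, with one modification:
\begin{quote}
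if an edge has an end outside $V_t$, move that end to the center of its cluster and add $\delta$ to the weight of the edge.
\end{quote}
Up to parallel edges, $G_t$ is a minor of $G$, so it is $K_h$-minor-free.
Write $d_t$ for its distances.
Every edge of $G_t$ is at least as long as the distance between its ends in $G$, so $d_t\ge d$.
Discard the hubs of $t$ that lie outside $V_t$ and have no edge to it; this preserves condition~\ref{item:hub}.
The centers of the remaining hubs form a set $S_t\sub V(G_t)$.

The table holds $d_t(s,u)$, possibly infinite, for all nodes $t$, all $s\in S_t$, and all $u\in V_t$.
At any one depth the sets $V_t$ are disjoint, so the graphs $G_t$ have total size $\Oh_h(n)$.
Dijkstra's algorithm therefore fills the table in time $\Oh_h(w\cdot n\log^2 n)$.

\begin{claim}\label{claim:reroute}
Let $P$ be a path of length $\ell$ in $G$ from $u\in V_t$ to a vertex $x$ in a hub of $t$ with center $s$.
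If all vertices of $P$ before $x$ lie in $V_t$, then $d_t(s,u)\le\ell+\delta$.
\end{claim}
\begin{claimproof}
If $x\in V_t$, then the whole hub lies in $V_t$, and we extend $P$ inside it to $s$.
Otherwise $P$ survives in $G_t$ with its last edge moved to $s$ and lengthened by $\delta$.
\end{claimproof}

\subparagraph*{Adding entries.}
For $u,v$ in different clusters, define
\[
\apx(u,v)=\min\{\,d_t(s,u)+d_t(s,v) \colon u,v\in V_t,\ s\in S_t\,\}.
\]
A vertex lies in $\Oh(\log n)$ sets $V_t$, so this takes time $\Oh(w\log n)$ to evaluate.

\begin{claim}\label{claim:apx}
We have $d(u,v)\le\apx(u,v)\le d(u,v)+2\delta$.
\end{claim}
\begin{claimproof}
The lower bound follows from $d_t\ge d$.
Let $P$ be a shortest $(u,v)$-path and let $t$ be the deepest node with $V(P)\sub V_t$.
It is not a leaf, and $P$ meets the sets of both its children.
By condition~\ref{item:hub}, $P$ has a vertex $x$ in a hub of $t$.
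Apply \Cref{claim:reroute} to the subpaths from $u$ to $x$ and from $v$ to $x$.
\end{claimproof}

\subparagraph*{Rounding rows.}
The \emph{type} of $u\in V_t$ at $t$ is the vector
\[
\Bigl(\min\bigl\{\lceil d_t(s,u)/\delta\rceil,\ k+2\bigr\}\Bigr)_{s\in S_t}.
\]
It is determined by which of the balls in $G_t$ with centers in $S_t$ and radii $0,\delta,\dots,(k+1)\delta$ contain $u$.
By \Cref{lem:balls}, the number of types at $t$ is at most
\[
N=(w(k+2)+1)^{h-1}=\Oh_h(k^{3h-3}).
\]

\begin{claim}\label{claim:type}
If $u,u'\in V_t$ have the same type at $t$ and $v\notin V_t$, then $|d(u,v)-d(u',v)|\le3\delta$.
\end{claim}
\begin{claimproof}
Follow a shortest path from $u$ to $v$.
The first edge by which it leaves $V_t$ has an end in a hub of $t$.
Let $x$ be such an end and let $s$ be the center of its hub.
By \Cref{claim:reroute}, $d_t(s,u)\le d(u,x)+\delta\le(k+1)\delta$.
The $s$-coordinate of the common type is thus below $k+2$, which gives $d_t(s,u')\le d_t(s,u)+\delta\le d(u,x)+2\delta$.
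Therefore
\[
d(u',v)\le d_t(s,u')+d(s,x)+d(x,v)\le d(u,x)+3\delta+d(x,v)=d(u,v)+3\delta.
\]
The other inequality is symmetric.
\end{claimproof}

\subparagraph*{The lists.}
For each node $t$, let $R_t$ contain one vertex of every type occurring in $Q\cap V_t$.
Comparing each vertex with the representatives chosen before it, we find all these sets in time $\Oh(Nw\cdot n\log n)$.

The list for $v$ is the union of the sets $R_t$ over all nodes $t$ whose \emph{sibling} contains $v$.
A member $u$ gets the value $\apx(v,u)$, which is in the required range by \Cref{claim:apx}.
If $u\in Q$ and $d(v,u)>2\delta$, then $u$ and $v$ are in different clusters.
So $u\in V_t$ for one of these nodes $t$, and \Cref{claim:type} provides $u'\in R_t$ with $d(v,u')\ge d(v,u)-3\delta$.
Hence the list covers $Q$.

Each list has $\Oh(N\log n)$ members, so all values are computed in time $\Oh(Nw\cdot n\log^2 n)=\Oh_h(k^{3h-1}\cdot n\log^2 n)$.
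Since $h\ge3$, this bounds the earlier steps too.
\end{proof}

\thmMain*
\begin{proof}
If $G$ is disconnected, all eccentricities are infinite and any vertex from another component serves as $v'$.
So let $G$ be connected, with $n\ge2$.
Then $G$ is $K_h$-minor-free and $h\ge3$.
Compute $D=\ecc_G(r)$ for any vertex $r$, so that $D\le\diam(G)\le2D$, and put $\delta=\eps D/5$.
\Cref{lem:cluster} gives a $\delta$-clustering to which \Cref{thm:lists} applies with $Q=V(G)$ and $k=\Oh_h(1/\eps)$.

For each $v$, output the member $v'$ of its list with the largest value, along with that value $e$.
We have $\ecc_G(v)\ge\diam(G)/2\ge D/2>2\delta$ and the list covers $V(G)$, so
\[
\ecc_G(v)-3\delta\ \le\ e\ \le\ d(v,v')+2\delta\ \le\ \ecc_G(v)+2\delta.
\]
Thus both $e$ and $d(v,v')$ are within $5\delta\le\eps\cdot\diam(G)$ of $\ecc_G(v)$.
\end{proof}

\section{Adding Apices}\label{sec:apices}

As in~\cite[Section~5]{Wlo25}, we group the vertices by their rounded distances to $A$ and observe that a group needs attention only when it fits in one ball of $G-A$.
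That paper proceeds by deleting the edges far from all such balls.
We instead cover each group separately, which preserves eccentricities.

\thmApex*
\begin{proof}
As before, let $G$ be connected with $n\ge2$, and define $D$ and $\delta=\eps D/5$ in the same way.
Put $\Delta=2D\ge\diam(G)$.
Compute all distances from the vertices of $A$, which settles those vertices.
For every $a\in A$ and $v\ne a$, make $av$ an edge of weight $d(a,v)$.
This changes neither the distances nor $G-A$, so $G$ is $K_{h+c}$-minor-free; in particular $h+c\ge3$.
By the last paragraph of the preceding proof, it suffices to give each $v\notin A$ a list that covers $V(G)$.
We begin by putting $A$ on every list, with exact values.

Let $d'$ denote distance in $G-A$ and let $d_A(v,u)=\min_{a\in A}\,(d(v,a)+d(a,u))$.
Outside $A$ we have $d=\min(d',d_A)$.
Split $V(G)\sm A$ into $\Oh_c((1/\eps)^c)$ groups according to the vector $(\lfloor d(a,u)/\delta\rfloor)_{a\in A}$.
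If $q$ and $u$ are in one group and $d'(v,q)>\Delta$, then
\begin{equation}\label{eq:far}
d(v,q)=d_A(v,q)\ge d_A(v,u)-\delta\ge d(v,u)-\delta.
\end{equation}

Fix a group $Q$ and a vertex $q\in Q$.
Compute $d(q,\cdot)$ and $d'(q,\cdot)$, and put $q$ on every list with its exact value.
By~\eqref{eq:far}, this covers $Q$ for each $v$ with $d'(v,q)>\Delta$.
Call the other vertices of $G-A$ \emph{near}, and let $W=\{x\notin A\colon d'(q,x)\le2\Delta\}$.

If some $q'\in Q$ lies outside $W$, then $d'(v,q')>\Delta$ for every near $v$.
By~\eqref{eq:far}, we finish by putting $q'$ on every list with its exact value.

Otherwise $Q\sub W$, and we work in $F=G[W\cup A]$.
For near $v$ and $u\in Q$ we have $d_F(v,u)=d(v,u)$.
Indeed, this distance is attained either by two edges through $A$, or by a path in $G-A$ of length at most $\Delta$, which stays in $W$.
The vertex $q$ has eccentricity at most $2\Delta$ in $G[W]$.
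Apply \Cref{lem:cluster} to $G[W]$ and add the vertices of $A$ as singleton clusters.
The cluster graph has treewidth $\Oh_h(1/\eps)+c$, and $\diam(F)\le2\Delta$ because of the edges at $A$.
So \Cref{thm:lists} applies to $F$ and $Q$, with $h+c$ in place of $h$ and $k=\Oh_{h+c}(1/\eps)$.
We append its output to the lists of the near vertices.

Each group costs time $\Oh_{h+c}((1/\eps)^{3(h+c)-1}\cdot n\log^2 n)$, and the bound follows.
\end{proof}

\section{Conclusion and Open Problems}

One table of exact distances in minors of $G$ suffices both to estimate distances and to choose the candidates for a farthest vertex.
Our proof of \Cref{thm:main} uses the assumption that $H$ is an apex graph only in \Cref{lem:cluster}.
It does not extend to an arbitrary excluded minor, where clusterings of small treewidth need not exist, and we leave that case open, as does~\cite{Wlo25}.

We also do not know whether the time can be made linear in $n$ while staying polynomial in $1/\eps$.
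Both \Cref{thm:tw} and the size of the table would have to be improved.
Finally, a hierarchy of width $\Oh(k)$, if found as quickly, would lower the exponent of $1/\eps$ from about $3h$ to about $2h$.

\begin{thebibliography}{10}

\bibitem{AKMR26}
Shinwoo An, Avi Kadria, Wolfgang Mulzer, and Liam Roditty.
\newblock Near-linear almost exact diameter in weighted planar digraphs.
\newblock arXiv:2611.39585, 2026.

\bibitem{BH98}
Hans~L. Bodlaender and Torben Hagerup.
\newblock Parallel algorithms with optimal speedup for bounded treewidth.
\newblock {\em SIAM J. Comput.}, 27(6):1725--1746, 1998.

\bibitem{BT15}
Nicolas Bousquet and St\'ephan Thomass\'e.
\newblock VC-dimension and Erd\H{o}s--P\'osa property.
\newblock {\em Discrete Math.}, 338(12):2302--2317, 2015.

\bibitem{CS17}
Timothy~M. Chan and Dimitrios Skrepetos.
\newblock Faster approximate diameter and distance oracles in planar graphs.
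\newblock In {\em ESA 2017}, pages 25:1--25:13.

\bibitem{CEV07}
Victor Chepoi, Bertrand Estellon, and Yann Vax\`es.
\newblock Covering planar graphs with a fixed number of balls.
\newblock {\em Discrete Comput. Geom.}, 37(2):237--244, 2007.

\bibitem{DH04}
Erik~D. Demaine and MohammadTaghi Hajiaghayi.
\newblock Equivalence of local treewidth and linear local treewidth and its algorithmic applications.
\newblock In {\em SODA 2004}, pages 840--849.

\bibitem{FLSPW18}
Fedor~V. Fomin, Daniel Lokshtanov, Saket Saurabh, Micha{\l} Pilipczuk, and Marcin Wrochna.
\newblock Fully polynomial-time parameterized computations for graphs and matrices of low treewidth.
\newblock {\em ACM Trans. Algorithms}, 14(3):34:1--34:45, 2018.

\bibitem{JR23}
Gwena\"el Joret and Cl\'ement Rambaud.
\newblock Neighborhood complexity of planar graphs.
\newblock arXiv:2302.12633, 2023.

\bibitem{KZ25}
Adam Karczmarz and Da~Wei Zheng.
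\newblock Subquadratic algorithms in minor-free digraphs: (weighted) distance oracles, decremental reachability, and more.
\newblock In {\em SODA 2025}, pages 4338--4351.

\bibitem{KLN26}
Kacper Kluk, Hung Le, Wojciech Nadara, Marcin Pilipczuk, Hector Tierno, and Vinayak.
\newblock A polynomial coreset for furthest neighbor in planar metrics.
\newblock arXiv:2603.28100, 2026.

\bibitem{LW24}
Hung Le and Christian Wulff-Nilsen.
\newblock VC set systems in minor-free (di)graphs and applications.
\newblock In {\em SODA 2024}, pages 5332--5360.

\bibitem{LP19}
Jason Li and Merav Parter.
\newblock Planar diameter via metric compression.
\newblock In {\em STOC 2019}, pages 152--163.

\bibitem{Mad67}
Wolfgang Mader.
\newblock Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\newblock {\em Math. Ann.}, 174:265--268, 1967.

\bibitem{RV13}
Liam Roditty and Virginia Vassilevska~Williams.
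\newblock Fast approximation algorithms for the diameter and radius of sparse graphs.
\newblock In {\em STOC 2013}, pages 515--524.

\bibitem{Sau72}
Norbert Sauer.
\newblock On the density of families of sets.
\newblock {\em J. Combin. Theory Ser. A}, 13(1):145--147, 1972.

\bibitem{TM09}
Siamak Tazari and Matthias M\"uller-Hannemann.
\newblock Shortest paths in linear time on minor-closed graph classes, with an application to Steiner tree approximation.
\newblock {\em Discrete Appl. Math.}, 157(4):673--684, 2009.

\bibitem{Tho04}
Mikkel Thorup.
\newblock Compact oracles for reachability and approximate distances in planar digraphs.
\newblock {\em J. ACM}, 51(6):993--1024, 2004.

\bibitem{WY15}
Oren Weimann and Raphael Yuster.
\newblock Approximating the diameter of planar graphs in near linear time.
\newblock {\em ACM Trans. Algorithms}, 12(1):1--13, 2015.

\bibitem{Wlo25}
Micha{\l} W{\l}odarczyk.
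\newblock Going beyond surfaces in diameter approximation.
\newblock In {\em ESA 2025}. arXiv:2507.03447.

\end{thebibliography}

\appendix

\section{Saving a Logarithm}\label{app:fast}

Here we use one more published result: single-source distances in an edge-weighted $K_h$-minor-free graph can be computed deterministically in time $\Oh_h(n)$~\cite{TM09}.
The idea is to replace both ends of a pair by representatives.

\thmFast*
\begin{proof}
Proceed as for \Cref{thm:main}, but with $\delta=\eps D/11$.
Keep only the shortest of any parallel edges in $G_t$ and use~\cite{TM09} in place of Dijkstra's algorithm.
The hierarchy, the table, and the sets $R_t$ are then obtained within the claimed time, and each $v\in V_t$ knows the vertex of $R_t$ that has its type.
We do not build the lists.

For all siblings $t,t'$ with non-empty sets and each $x\in R_t$, find a vertex $f_t(x)\in R_{t'}$ maximizing $\apx(x,\cdot)$.
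Every $v\in V_t$ with representative $x$ receives the candidate $f_t(x)$ with the value $\apx(x,f_t(x))$.
For each $v$, output the candidate $v'$ with the largest value $e$ among the $\Oh(\log n)$ it receives.

By Claims~\ref{claim:apx} and~\ref{claim:type}, $e\le d(v,v')+5\delta$.
A vertex $u$ farthest from $v$ lies in another cluster, so $v\in V_t$ and $u\in V_{t'}$ for some siblings $t,t'$.
Let $x\in R_t$ and $y\in R_{t'}$ be their representatives.
Two applications of \Cref{claim:type} give $e\ge\apx(x,y)\ge d(x,y)\ge\ecc_G(v)-6\delta$.
Hence $e$ and $d(v,v')$ are both within $11\delta\le\eps\cdot\diam(G)$ of $\ecc_G(v)$.

It remains to bound $\sum|R_t|\cdot|R_{t'}|$ over the pairs of siblings, for which we use a folklore count from dynamic programming on trees.
Order $V(G)$ so that every $V_t$ is an interval.
If $V_t$ precedes $V_{t'}$, charge $|R_t|\cdot|R_{t'}|$ to the pairs formed by one of the last $|R_t|$ vertices of $V_t$ and one of the first $|R_{t'}|$ vertices of $V_{t'}$.
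The two vertices of a charged pair are fewer than $2N$ positions apart, and they determine the siblings that separate them.
So the sum is at most $2Nn$, and all evaluations of $\apx$ take time $\Oh(Nw\cdot n\log n)=\Oh_h((1/\eps)^{3h-1}\cdot n\log n)$.
\end{proof}

\end{document}
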